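\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We consider nonlinear elliptic systems which are analytic in one group of variables and have an arbitrary modulus of continuity in the others. We determine, up to constants, the optimal growth of the derivatives of solutions in the analytic directions. Partial analyticity holds under the Dini condition, with no regularity required in one of the variables, and it fails for every other modulus. The Dini condition is also the exact threshold for analyticity of level sets of codimension at least two.
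\end{abstract}

\title[Partial analyticity and the Dini condition]{Partial analyticity, level sets and the Dini condition for nonlinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Bernstein, Lewy, Petrovsky and Morrey, sufficiently regular solutions of analytic elliptic systems are analytic; see \cite{Mo}. If a system is analytic in only some of the independent variables, one may ask whether its solutions are analytic in those variables. We determine how much regularity in the other variables this requires, and what remains true when there is less.

We study systems
\begin{equation}\label{eq}
\Div F(x,u,Du)=f(x,u,Du)
\end{equation}
for maps $u$ from a domain in $\R^n$ to $\R^N$. Here $F=(F^1,\dots,F^n)$ takes values in $\R^{N\times n}$. We write $x=(x',x'')\in\R^{n_1}\times\R^{n_2}$ with $n_1,n_2\ge1$. The functions $F(x,u,p)$ and $f(x,u,p)$ will be analytic in $(x',u,p)$.

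The closest earlier work is that of Koch and Nadirashvili \cite{KN}. They prove that Lipschitz solutions close to an affine map are analytic in $x'$ if $F$ is H\"older continuous in $x''$ \cite[Theorem 1]{KN}. For $N=n_2=1$ they allow measurable dependence on $x''$ \cite[Theorem 2]{KN}. Results of this second kind for the streamlines of water waves are in \cite{CE,EM}. For linear scalar equations, Jin, Li and Wang \cite{JLW} obtain analyticity in one direction with coefficients that are rough in the others. One might therefore expect that no regularity in $x''$ is needed. For nonlinear equations this turns out to be false.

\begin{defn}
Let $A$ be a linear map of $\R^{N\times n}$, with $N\times N$ blocks $A^{ij}$ and operator norm $|A|\le\Lambda$. It is $\Lambda$-elliptic if $A(\xi)=\sum A^{ij}\xi_i\xi_j$ satisfies $|A(\xi)^{-1}|\le\Lambda$ for all unit vectors $\xi\in\R^n$. It is $\Lambda$-coercive if $Ap\cdot p\ge|p|^2/\Lambda$ for all $p$.

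A modulus is a concave nondecreasing function $\omega:(0,\infty)\to[0,\infty)$. We allow $\omega(0+)>0$. We put
\[
\Omega(r)=\int_r^1\omega(t)\,\frac{dt}t,\qquad
M_\omega(\lambda)=\sup_{0<r\le1}r\,e^{\lambda\Omega(r)}\in[1,\infty],
\]
and call $\omega$ a Dini modulus if $\Omega(0)<\infty$.
\end{defn}

Let $Q_r=(-r,r)^n$. Multiindices always refer to $x'$.

\begin{theorem}\label{T1}
For $\Lambda\ge1$ there is $\eps_0=\eps_0(n,N,\Lambda)>0$ with the following property. Let $B\ge1$ and let $\omega$ be a modulus. Let $K_0\subset\R^N$ and $K_1\subset\{p\in\R^{N\times n}:|p|\le B\}$ be closed and convex. Assume:
\begin{enumerate}[(i)]
\item $F$ and $f$ are real Borel functions. For each $x''\in(-2,2)^{n_2}$ they are holomorphic in $(x',u,p)$, and bounded by $B$, on the complex $1/B$ neighborhood of $(-2,2)^{n_1}\times K_0\times K_1$.
\item On this neighborhood
\[
|F(x',x'',u,p)-F(x',y'',u,p)|\le\omega(|x''-y''|)\qquad\text{if }x''\ne y''\text{ and }x_n=y_n .
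\]
\item One of the following holds on $Q_2\times K_0\times K_1$.
\begin{enumerate}[(a)]
\item $|D_pF-A_0(x_n)|\le\eps_0$, where $A_0$ is either constant and $\Lambda$-elliptic, or measurable and $\Lambda$-coercive.
\item $D_pF$ is $\Lambda$-coercive, and $N=1$ or $n=2$.
\end{enumerate}
\item $u$ is a Lipschitz weak solution of \eqref{eq} in $Q_2$, and $(u,Du)\in K_0\times K_1$ almost everywhere.
\end{enumerate}
Then, with $C=C(n,N,\Lambda,B)$,
\begin{equation}\label{main}
\|\partial^\alpha u\|_{L^\infty(Q_1)}\le C^k\,k!\,M_\omega(Ck)\qquad\text{for }|\alpha|=k\ge1 .
\end{equation}
If $\omega$ is a Dini modulus, then also
\begin{equation}\label{dini}
\|\partial^\alpha Du\|_{L^\infty(Q_1)}\le\big(Ce^{C\Omega(0)}\big)^k\,k! .
\end{equation}
In that case $u$ and $Du$ extend holomorphically in $x'$ to a complex neighborhood of $(-1,1)^{n_1}$ which does not depend on $x''\in(-1,1)^{n_2}$.
\end{theorem}

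\begin{rem}
No regularity in $x_n$ is assumed, and (ii) is void if $n_2=1$. Thus Theorem \ref{T1} replaces the H\"older condition of \cite[Theorem 1]{KN} by the Dini condition, and it extends the measurable dependence of \cite[Theorem 2]{KN} to all $N$ and $n_2$. If $F$ is continuous and elliptic and $u\in C^1$, then (a) holds near every point after rescaling. Some restriction like (iii) is necessary, since coercive analytic systems can have Lipschitz solutions which are not $C^1$ \cite{Ne}.
\end{rem}

Apart from the value of $C$, the bound \eqref{main} is optimal for every modulus. This is already so for a scalar equation which does not involve $x'$ or $u$.

\begin{theorem}\label{T2}
Let $n_1=N=1$ and $n_2=2$. There are absolute constants $c,B>0$ such that for every modulus $\omega\le1$ there are an equation
\[
\Div F(x'',Du)=f(x'',Du)
\]
and a solution $u$ which satisfy the assumptions of Theorem \ref{T1}, with $A_0$ the identity and with (ii) valid for all pairs $x''\neq y''$, and for which
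\[
\|\partial_1^ku\|_{L^\infty(Q_1)}\ge c\,k!\,M_\omega(ck)\qquad\text{for all even }k .
\]
If $\omega$ is not a Dini modulus, there is also such an equation with a $C^1$ solution which has no extension to a complex neighborhood of the origin that is holomorphic in $x_1$.
\end{theorem}

Adding variables and components which play no role, we obtain the following.

\begin{cor}
Let $n_2\ge2$ and fix $\omega$. The assumptions of Theorem \ref{T1} imply analyticity in $x'$, locally uniformly in $x''$, if and only if $\omega$ is a Dini modulus.
\end{cor}

For systems much more than uniformity is lost.

\begin{theorem}\label{T3}
Let $n_1=1$ and $n_2=N=2$, and let $\omega$ be a modulus which is not Dini. There are a system
\[
\Delta u^1=\Div G(x)+g(x),\qquad \Delta u^2=f(x,Du^1)
\]
and a solution $u\in C^1(\R^3,\R^2)$ of arbitrarily small $C^1$ norm which satisfy the assumptions of Theorem \ref{T1}, with (ii) valid for all pairs, such that $u^2(\cdot,x'')$ is nowhere analytic for every $x''\in\R^2$.
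\end{theorem}

As in \cite{KN}, exchanging dependent and independent variables turns these results into statements on level sets. The H\"older case of the first part of the next theorem is \cite[Theorem 3]{KN}.

\begin{theorem}\label{T4}
Let $N<n$ and let $\omega$ be a modulus with $\omega(0+)=0$. Let $u$ be a $C^1$ weak solution of \eqref{eq} near $x_0$. Assume:
\begin{enumerate}[(i)]
\item For real $u$ near $u(x_0)$, the Borel functions $F$ and $f$ are holomorphic in $(x,p)$ and uniformly bounded on a fixed complex neighborhood of $(x_0,Du(x_0))$. There $|F(x,u,p)-F(x,\tilde u,p)|\le\omega(|u-\tilde u|)$.
\item $D_pF(x_0,u(x_0),Du(x_0))$ is elliptic, and $Du(x_0)$ has rank $N$.
\end{enumerate}
Then near $x_0$ the level sets of $u$ are graphs of functions which satisfy \eqref{main}, with a constant independent of the level. If $\omega$ is Dini, the level sets and the restrictions of $Du$ to them are uniformly analytic.

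Conversely, let $2\le N<n$ and suppose that $\omega$ is not Dini. Then there is a $C^1$ solution of a system which satisfies (i) and (ii) at every point, and none of whose level sets is analytic near any of its points.
\end{theorem}

For $N=1$ no continuity in $u$ is needed \cite[Theorem 4]{KN}, so the converse cannot extend to that case. We do not know whether the example of Theorem \ref{T3} can be made scalar.

Without the Dini condition the linearized equation has no Lipschitz estimate \cite{JMV}, and the derivatives $\partial^\alpha Du$ may be unbounded. To estimate derivatives of order $k$ we therefore place those of order $j\le k$ in $L^q$ with $q\approx k/j$. The Calder\'on--Zygmund constant grows like $q$, and this would lose far too much in the recursion. The main point of the proof is a scale of spaces which multiply like the $L^q$ spaces, but in which the elliptic estimate does not suffer this loss.

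Section \ref{S2} contains examples and the proofs of Theorems \ref{T2} and \ref{T3}. The spaces are introduced in Section \ref{S3}, and the linear estimate is proved in Section \ref{S4}. Theorem \ref{T1} is proved in Section \ref{S5} and Theorem \ref{T4} in Section \ref{S6}.

\section{Examples}\label{S2}

\subsection{Some moduli of continuity}

Theorems \ref{T1} and \ref{T2} give the following regularity in $x'$. The formulas for $\omega$ refer to small $r$.
\begin{enumerate}
\item If $\omega(0+)=0$, then $M_\omega$ is finite and solutions are smooth in $x'$.
\item If $\omega=(\log\frac1r)^{-\beta}$ with $\beta>1$, they are analytic in $x'$.
\item If $\omega=\beta/\log\frac1r$, then $M_\omega(\lambda)=\lambda^{\beta\lambda}e^{O(\lambda)}$. Solutions are of Gevrey class $1+C\beta$, and in general not of any class below $1+c\beta$.
\item If $\omega=(\log\frac1r)^{-\beta}$ with $0<\beta<1$, then $\log M_\omega(\lambda)$ is comparable to $\lambda^{1/\beta}$ for large $\lambda$. Solutions need not lie in any Gevrey class.
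\item If $\omega=\beta$ is a small constant, then $M_\omega(\lambda)<\infty$ exactly for $\lambda\le1/\beta$. The number of derivatives which must be bounded is comparable to $1/\beta$.
\end{enumerate}

\subsection{A scalar equation with extremal growth}

In the rest of this section $x=(t,y)\in\R\times\R^2$, $r=|y|$ and $\omega\le1$. We use functions $y_1h$ with $h$ radial in $y$. For linear equations this ansatz goes back to Serrin; see \cite{JMV}. If $h$ and $r\partial_rh$ are bounded, then
\begin{equation}\label{curl}
\Div_y\big(\nabla_y(y_1h)+(r\partial_rh)\,\mathbf n\big)=0,\qquad
\mathbf n=r^{-2}(y_2^2-y_1^2,\,-2y_1y_2),
\end{equation}
in the sense of distributions. Indeed, the vector field equals $(\partial_{y_2},-\partial_{y_1})(y_2h)$.

If $Z$ is locally Lipschitz away from $0$ and $Z(0)=0$, then
\begin{equation}\label{mod}
|Z|+r|\nabla Z|\le\omega(r)\quad\text{implies}\quad|Z(y)-Z(\tilde y)|\le5\,\omega(|y-\tilde y|).
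\end{equation}
To see this let $d=|y-\tilde y|$. If $d\le|y|/2$, concavity gives $|\nabla Z|\le\omega(d)/d$ on the segment from $y$ to $\tilde y$. Otherwise the difference is at most $\omega(2d)+\omega(3d)$. Concavity also gives $0\le r\omega'\le\omega$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $c$ be small and $0<r\le3$. We treat two choices at once:
\[
\nu=0,\quad\rho=e^{-c\Omega(r)},\qquad\text{or}\qquad\nu=1,\quad\rho=(1+c\Omega(r))^{-1}.
\]
Put $a=c\rho^\nu$. In both cases
\[
r\rho'=a\omega\rho,\qquad ra'=\nu a^2\omega,\qquad\min(1,r^c)\le\rho\le2 .
\]
Define
\[
h(t,r)=\frac{a\rho^2}{t^2+\rho^2},\qquad u=y_1h .
\]
Differentiation shows that $r\partial_rh=S(r,h)$ and $\partial_t^2h=R(r,h)$, where
\[
S(r,h)=\omega(r)\big((2+\nu)ah-2h^2\big),\qquad
R(r,h)=\rho^{-2}\Big(\frac{6h^2}a-\frac{8h^3}{a^2}\Big).
\]
In particular $\partial_{y_1}u=h+y_1^2r^{-2}S(r,h)$ and $|\nabla_yu|\le3c$. Also $|\partial_tu|\le ra/\rho$. So $u$ is Lipschitz.

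For complex $|h|\le6c$ we have $|S|+r|\partial_rS|\le Cc^2\omega$ and $|\partial_hS|\le Cc\,\omega$. By the contraction principle, for complex $|p|<5c$ the equation
\[
h+y_1^2r^{-2}S(r,h)=p
\]
has a unique solution $h=\Pi(y,p)$ with $|h|\le6c$. It is holomorphic in $p$, real for real $p$, and satisfies $r|\nabla_y\Pi|\le Cc^2$ and $|\partial_p\Pi|\le2$. Set
\[
Z(y,p)=S(r,\Pi(y,p))\,\mathbf n,\qquad f(y,p)=y_1R(r,\Pi(y,p)),
\]
and $Z=f=0$ at $y=0$. By \eqref{curl},
\[
\Delta u+\Div_yZ(y,\partial_{y_1}u)=f(y,\partial_{y_1}u).
\]
We have
\[
|Z|+r|\nabla_yZ|\le Cc^2\omega(r),\qquad|\partial_pZ|\le Cc,\qquad|f|\le Cr^{1-4c}.
\]
By \eqref{mod}, the assumptions of Theorem \ref{T1} hold if $c$ is small and $B$ is large.

If $\nu=0$ and $k$ is even, then $|\partial_t^ku|=c\,k!\,re^{ck\Omega(r)}$ at $t=0$, $y=(r,0)$. This is the lower bound. If $\nu=1$ and $\Omega(0)=\infty$, then $a$ and $\rho$ tend to $0$ with $r$. Hence $u\in C^1$, while the poles $t=\pm i\rho(r)$ approach the origin.
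\end{proof}

\subsection{A solution which is analytic on no segment}

The idea is to hide oscillations of high frequency in $Du^1$ on a dense family of small sets. A nonlinear term then multiplies their frequency.

\begin{proof}[Proof of Theorem \ref{T3}]
We may replace $\omega$ by $\min(\omega,1)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<R,\tau\le1$ put
\[
W(y)=y_1\,\chi\big(\tau(\Omega(r)-\Omega(R))\big).
\]
Then $W\in C^1$ vanishes for $r\ge R$, and $|W|\le R$, $|\nabla W|\le C$. Since $\Omega(0)=\infty$, we have $W=y_1$ near $0$. By \eqref{curl} and \eqref{mod}, $\Delta W=\Div Z$, where $|Z|\le C\tau$ and $Z$ has modulus $C\tau\omega$.

Fix a dense sequence $(z_j)$ in $\R^2$ and a small $\eps>0$. Put $\eps_j=2^{-j}\eps$ and $k_0=1$. We choose integers $m_j,k_j$, functions $W_j,Z_j$ and compact nowhere dense sets $E_j$ recursively. Let
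\[
b_j(t,y)=\sum_{i<j}\eps_i\cos(m_it)\,\partial_{y_1}W_i(y),
\]
and let $L_j\ge3$ be a bound for $1+2|p-b_j|/\eps_j$ on $\{|\operatorname{Im}t|\le1,\ |p|\le1,\ y\in\R^2\}$. Choose in turn:
\begin{itemize}
\item a multiple $m_j$ of $k_{j-1}$ with $m_j\ge j\log L_j$;
\item a closed disc of radius $R_j\le m_j^{-2}e^{-m_j}$, contained in the $1/j$ neighborhood of $z_j$ and disjoint from $E_1,\dots,E_{j-1}$;
\item the translates $W_j,Z_j$ to this disc of the functions above, with $R=R_j$ and $\tau=e^{-m_j}$;
\item a compact nowhere dense set $E_j$ of positive measure on which $\partial_{y_1}W_j=1$;
\item an integer $l_j\ge2$ so large that $k_j=l_jm_j$ satisfies $e^{-k_j/j}\le\min(\eps_j,|E_j|/2\pi)$.
\end{itemize}
Define
\[
u^1=\sum\eps_j\cos(m_jt)W_j,\quad G=\sum\eps_j\cos(m_jt)(0,Z_j),\quad g=-\sum\eps_jm_j^2\cos(m_jt)W_j .
\]
The first series converges in $C^1$ and has norm at most $C\eps$, and $\Delta u^1=\Div G+g$. For $|\operatorname{Im}t|<1$ the functions $G$ and $g$ are holomorphic in $t$ and bounded by $C\eps$, and $G$ has modulus $C\eps\omega$ in $y$.

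Let $T_l$ be the Chebyshev polynomial of degree $l$, so that $|T_l(z)|\le(1+2|z|)^l$. With $a_j=e^{-2k_j/j}$ put
\[
f(t,y,p)=-\sum a_j\,1_{E_j}(y)\,T_{l_j}\Big(\frac{p-b_j(t,y)}{\eps_j}\Big).
\]
For $|\operatorname{Im}t|\le1$ and $|p|\le1$ the $j$th term is bounded by $a_jL_j^{l_j}\le e^{-k_j/j}\le\eps_j$. On $E_j$ we have $\partial_{y_1}u^1=b_j+\eps_j\cos(m_jt)$, because the later $W_i$ vanish near $E_j$. Hence
\[
f(t,y,\partial_{y_1}u^1)=-\sum a_j1_{E_j}\cos(k_jt)=\Delta u^2,
\]
where
\[
u^2=\sum a_jH_j(y)\cos(k_jt),\qquad H_j=(k_j^2-\Delta_y)^{-1}1_{E_j}.
\]
Since $k_jH_j+|\nabla H_j|\le C$, this series converges in $C^1$ and has norm at most $C\eps$.

The kernel of $(k^2-\Delta_y)^{-1}$ is
\[
\frac1{2\pi}\int_0^\infty e^{-k|y|\cosh s}\,ds\ge\frac1{2\pi}e^{-2k|y|}.
\]
Therefore
\[
(a_jH_j(y))^{1/k_j}\ge\exp\big(-5/j-2|y-z_j|\big).
\]
For every $y$ the right side tends to $1$ along a subsequence. So the Fourier coefficients of $u^2(\cdot,y)$ do not decay exponentially, and this function is not analytic on $\R$. For each $j$ it is the sum of a trigonometric polynomial and a function of period $2\pi/k_j$. If it were analytic on one interval, it would thus be analytic on $\R$.
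\end{proof}

\section{Maximal function estimates}\label{S3}

Cubes are of the form $Q=y+(-r,r)^n$. We call $r$ the radius, and $\tau Q$ is the concentric cube of radius $\tau r$. We write $g_Q$ for the mean of $g$ over $Q$, and
\[
|g|_{q,Q}=\big((|g|^q)_Q\big)^{1/q},\qquad\osc_q(g,Q)=|g-g_Q|_{q,Q},\qquad\osc=\osc_2 .
\]
The operator $\cM g(x)=\sup_{Q\ni x}|g|_{4,Q}$ is bounded on $L^q(\R^n)$, uniformly for $q\ge8$.

The first lemma combines the Gurov--Reshetnyak lemma with the Fefferman--Stein inequality; compare \cite{Bo,FS}. We include the proof because the dependence on $q$ matters.

\begin{lemma}\label{GR}
Let $c_n=2^{-n}/12$, $1\le q<\infty$, $U\in L^1(Q)$ and $H\ge0$. Suppose that
\[
\osc_1(U,Q')\le\frac{c_n}q\big(|U_{Q'}|+\inf_{Q'}H\big)
\]
for all dyadic subcubes $Q'$ of $Q$. Then $|U|_{q,Q}\le6(|U_Q|+|H|_{q,Q})$.
\end{lemma}

\begin{proof}
Let $U^*(x)$ be the supremum of $|U_{Q'}|$ over the dyadic subcubes containing $x$, and let $\mu(\lambda)=|\{U^*>\lambda\}|$. For $\lambda\ge|U_Q|$ the set $\{U^*>\lambda\}$ is the union of the maximal cubes $Q'$ with $|U_{Q'}|>\lambda$.

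Suppose such a cube contains a point where $H\le\lambda$. The hypothesis for its parent $Q''$ gives $\int_{Q'}|U-U_{Q''}|\le\lambda|Q'|/(6q)$. Since $|U_{Q''}|\le\lambda$, the weak type inequality for the dyadic maximal function shows that $U^*>(1+1/q)\lambda$ on at most a sixth of $Q'$. Thus
\[
\mu\big((1+1/q)\lambda\big)\le\tfrac16\mu(\lambda)+|\{H>\lambda\}|.
\]
As $(1+1/q)^q\le3$, the finite number $J=\int_0^Lq\lambda^{q-1}\mu(\lambda)\,d\lambda$ satisfies
\[
J\le3\big(|U_Q|^q|Q|+J/6+\|H\|_{L^q(Q)}^q\big).
\]
Absorb $J/2$, let $L\to\infty$, and use $|U|\le U^*$.
\end{proof}

Applied to $g-g_Q$, the lemma gives
\begin{equation}\label{JN}
\osc_q(g,Q)\le C(n)\,q\,|H|_{q,Q}\qquad\text{if }\osc_1(g,Q')\le\inf_{Q'}H\text{ for all }Q'\subset Q .
\end{equation}

Fix $s\ge4$ and nondecreasing functions $\phi,\psi$ on $(0,1]$ with $r\le\phi(r)\le\psi(r)$. The constants in this section do not depend on them. From now on a cube denoted by $Q$ has radius $r\le1$. We write $x=(\hat x,x_n)$ and $Q=\hat Q\times I$, and $g^Q(x_n)$ is the mean of $g(\cdot,x_n)$ over $\hat Q$.

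\begin{defn}
The space $\cA$ consists of the functions $a$ on $Q_3$ with finite norm
\[
\|a\|_\cA=\|a\|_{L^\infty}+\sup_{Q\subset Q_3}\frac1{\phi(r)}\Big(\frac1{|Q||\hat Q|}\int_Q\int_{\hat Q}|a(x)-a(\hat y,x_n)|^s\,d\hat y\,dx\Big)^{1/s}.
\]
For $8\le q<\infty$ the space $X_q$ consists of the functions $g$ which vanish outside $Q_1$ and have finite norm
\[
\|g\|_{X_q}=\|g\|_{L^q}+\|g^\sharp\|_{L^q},\qquad g^\sharp(x)=\sup_{Q\ni x}\frac{\osc(g,Q)}{\psi(r)} .
\]
The space $Y_q$ consists of the finite sums $G=\sum a_ig_i$ with $a_i\in\cA$ and $g_i\in X_q$. Its norm is the infimum of $\sum\|a_i\|_\cA\|g_i\|_{X_q}$ over all such representations.
\end{defn}

Clearly $\|ab\|_\cA\le\|a\|_\cA\|b\|_\cA$ and $|a-a^Q|_{s,Q}\le\phi(r)\|a\|_\cA$. The space $Y_q$ is an $\cA$-module, and its norm dominates the $L^q$ norm. A fixed function in $C_c^\infty(Q_1)$ is bounded in $X_q$ independently of $q$ and $\psi$.

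\begin{lemma}\label{alg}
Let $q\ge8$. With $C$ independent of the exponents:
\begin{enumerate}
\item If $1/q=1/q_1+1/q_2$, then $\|G_1G_2\|_{Y_q}\le C\|G_1\|_{Y_{q_1}}\|G_2\|_{Y_{q_2}}$.
\item For $G\in Y_q$ there is $H$ with $\|H\|_{L^q}\le C\|G\|_{Y_q}$ and
\begin{equation}\label{H}
|G|_{4,Q}+\psi(r)^{-1}|G-G^Q|_{2,Q}\le\inf_QH\qquad\text{for all }Q\subset Q_3 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (1) for the spaces $X_q$. By \eqref{JN} and the monotonicity of $\psi$, we have $\osc_4(g,Q)\le C\psi(r)|g^\sharp|_{4,Q}$. Moreover
\[
\osc(gh,Q)\le|gh-g_Qh_Q|_{2,Q}\le\osc_4(g,Q)|h|_{4,Q}+|g|_{4,Q}\osc_4(h,Q).
\]
Hence $(gh)^\sharp\le C(\cM g^\sharp\,\cM h+\cM g\,\cM h^\sharp)$, and H\"older's inequality gives (1).

For (2), note that $G^Q$ is the best approximation of $G$ in $L^2(Q)$ by a function of $x_n$. Also
\[
|ag-a^Qg_Q|_{2,Q}\le|a-a^Q|_{4,Q}|g|_{4,Q}+\|a\|_{L^\infty}\osc(g,Q).
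\]
So we may take $H=2\sum\|a_i\|_\cA(\cM g_i+g_i^\sharp)$ for a nearly optimal representation of $G$.
\end{proof}

\section{Estimates for linear systems}\label{S4}

In this section and the next, constants depend only on $n,N,\Lambda,B$ unless stated otherwise. Replacing $\omega$ by $\min(\omega,2B)$, we assume $\omega\le2B$.

\subsection{Comparison with layered systems}

In case (a), let $\cE$ be the class of measurable coefficient fields with $|A(x)-A_0(x_n)|\le\eps_0$. In case (b), let it be the class of $4\Lambda^3$-coercive fields. For small $\eps_0$ the matrices $(A^{nn})^{-1}$, $A\in\cE$, are uniformly bounded. We consider
\begin{equation}\label{lin}
\Div(ADv)=\Div G+g+b\,Dv,\qquad A\in\cE,\quad|b|\le B^2 .
\end{equation}

A \emph{layered flux} is a function $\Phi(x_n,p)$, defined for all $p\in\R^{N\times n}$ and measurable in $x_n$, such that $\Phi(\cdot,0)\in L^2$ and the increments $z=p-\tilde p$, $w=\Phi(x_n,p)-\Phi(x_n,\tilde p)$ satisfy
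\[
\text{(a)}\quad|w-A_0(x_n)z|\le\eps_0|z|,\qquad\text{or}\qquad
\text{(b)}\quad|w|\le4\Lambda^3|z|,\quad w\cdot z\ge\frac{|z|^2}{4\Lambda^3},
\]
according to the case. Then $w=Az$ with $A$ as in the definition of $\cE$. For $z\ne0$ one may take, respectively,
\[
A=A_0+\frac{(w-A_0z)\otimes z}{|z|^2},\qquad A=\frac{(w\cdot z)\,\mathrm{Id}+w\otimes z-z\otimes w}{|z|^2}.
\]

The next lemma collects classical estimates.

\begin{lemma}\label{classical}
If $\eps_0=\eps_0(n,N,\Lambda)$ is small, there are $q_0\in(2,4]$ and $\sigma>0$ such that the following hold for $v\in H^1(Q)$.
\begin{enumerate}
\item If $\Phi$ is a layered flux and $\Div\Phi(x_n,Dv)=\Div R$ in $Q$, there is $h\in H^1(Q)$ with $\Div\Phi(x_n,Dh)=0$ and $|Dh-Dv|_{2,Q}\le C|R|_{2,Q}$.
\item If $v$ solves \eqref{lin}, then
\[
|Dv|_{q_0,Q/2}\le C\big(r^{-1}\osc(v,Q)+|G|_{4,Q}+r|g|_{2,Q}\big).
\]
\item If $A\in\cE$ and $\Div(ADv)=0$, then $\tau r|Dv|_{2,\tau Q}\le C\tau^\sigma\osc(v,Q)$ for $\tau\le1/2$.
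\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\cE$ consists of uniformly coercive fields. Then (1) is the solvability of the Dirichlet problem for a strongly monotone Lipschitz operator. Assertion (2) combines the inequalities of Caccioppoli and Meyers; see \cite[Chapter V]{Gi}.

In the remaining case $A_0$ is constant and elliptic. Let $TG=Dw$, where $\Div(A_0Dw)=\Div G$ in $\R^n$. This Fourier multiplier is bounded on $L^q$ for $2\le q\le4$. Put $\Phi_1(x_n,p)=\Phi(x_n,p)-A_0p$. We obtain (1) with $h=v+w$ by solving
\[
Dw=-T\big[1_Q\big(R+\Phi_1(x_n,Dv+Dw)-\Phi_1(x_n,Dv)\big)\big]
\]
by contraction in $L^2$. In (2) we may assume $rB^2\le\eps_0$, by a covering argument. The interior estimate for $A_0$ gives (2) on all subcubes, with exponent $2$ on the left and an additional term $C(n,N,\Lambda)\eps_0|Dv|_{2,Q}$ on the right. The usual absorption lemma removes this term. To reach $q_0=2n/(n-1)$, multiply $v-v_Q$ by a cutoff function, use Sobolev's inequality, and invert $1+T(A-A_0)1_Q$ on $L^2\cap L^{q_0}$ by a Neumann series.

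In case (b), assertion (3) follows from (2) and H\"older's inequality if $n=2$. If $N=1$ it follows from (2) and the De Giorgi--Nash H\"older estimate \cite[Chapter 8]{GT}.

In case (a), solutions of $\Div(A_0Dh)=0$ in $Q$ satisfy $\|Dh\|_{L^\infty(Q/2)}\le C|Dh|_{2,Q}$. For constant $A_0$ this is classical. For coercive $A_0(x_n)$ it is due to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}; see also \cite{Do}. By (1) with $\Phi=A_0p$,
\[
|Dv|_{2,\tau Q}\le C(n,N,\Lambda)(1+\eps_0\tau^{-n/2})|Dv|_{2,Q}.
\]
Choose $\tau$ and then $\eps_0$ so that the factor is at most $\tau^{-1/2}$. Iteration and (2) give (3) with $\sigma=1/2$.
\end{proof}

Write $\hat D=(\partial_1,\dots,\partial_{n-1})$. Following Dong \cite{Do}, we estimate the oscillation of $\hat Dv$ and of the normal flux, rather than that of $Dv$. A related argument for scalar nonlinear equations appears in \cite[Section 6]{KN}.

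\begin{lemma}\label{step}
There is $\kappa\in(0,1/8]$ with the following property. Let $v\in H^1(Q)$ and $\Sigma,g\in L^2(Q)$ with $\Div\Sigma=g$, and put $U=(\hat Dv,\Sigma^n)$. Then for every layered flux $\Phi$,
\[
\osc(U,\kappa Q)\le\tfrac18\osc(U,Q)+CE,\qquad E=|\Sigma-\Phi(x_n,Dv)|_{2,Q/2}+r|g|_{2,Q}.
\]
\end{lemma}

\begin{proof}
Write $g$ as the $x_1$ derivative of a primitive and apply Lemma \ref{classical}(1) in $Q/2$. We obtain a solution $h$ of $\Div\Phi(x_n,Dh)=0$ such that $W=(\hat Dh,\Phi^n(x_n,Dh))$ satisfies $|W-U|_{2,Q/2}\le CE$.

The difference quotients of $h$ in $\hat x$ solve linear systems with coefficients in $\cE$. Lemma \ref{classical}(3) in $Q/4$ gives, in the limit,
\[
\kappa r|D\hat Dh|_{2,\kappa Q}\le C\kappa^\sigma\osc(W,Q/2).
\]
We have $|\hat D[\Phi(x_n,Dh)]|\le C|D\hat Dh|$, and $\partial_n[\Phi^n]=-\sum_{i<n}\partial_i[\Phi^i]$ by the equation. So $|DW|\le C|D\hat Dh|$. Poincar\'e's inequality yields $\osc(W,\kappa Q)\le C\kappa^\sigma\osc(W,Q/2)$. Hence
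\[
\osc(U,\kappa Q)\le C\kappa^\sigma\osc(U,Q)+C\kappa^{-n/2}E .
\]
It remains to fix $\kappa$ small.
\end{proof}

\subsection{An estimate which is uniform in the exponent}

We now choose the parameters of Section \ref{S3}. Define $s$ and $\gamma$ by $1/s+1/q_0=1/2$ and $\kappa^\gamma=1/2$, and let
\[
\phi(r)=\sup_{r\le t\le1}(r/t)^\gamma(\omega(t)+t).
\]
This function is continuous and nondecreasing. It satisfies $\phi(\kappa r)\ge\phi(r)/2$ and $\phi(0+)=\omega(0+)$. Since $\phi(r)\le C\int_r^2(r/t)^\gamma(\omega(t)+t)\,dt/t$, Fubini's theorem gives
\begin{equation}\label{phiint}
\int_r^1\phi(t)\frac{dt}t\le C(1+\Omega(r)).
\end{equation}
Let $\delta\in(0,1)$ be a constant to be fixed below. For $P\ge8$ with
\begin{equation}\label{small}
\omega(0+)<\delta/P
\end{equation}
choose $r_*$ with $\phi(r_*)=\delta/P$, and put
\[
\psi=\max(\phi,\delta/P),\qquad\Gamma=\exp\Big(1+\int_{r_*}^1\phi(t)\frac{dt}t\Big).
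\]
By monotonicity,
\begin{equation}\label{radius}
r^{-\phi(r)}\le\Gamma\qquad\text{for }r_*\le r\le1 .
\end{equation}

\begin{prop}\label{linear}
Let $A\in\cE\cap\cA$. There are $\delta$ and $C$, which also depend on a bound for $\|A\|_\cA$, such that the following holds. Assume \eqref{small}, let $8\le q\le P$, and let $v\in H^1(Q_3)$ solve \eqref{lin}.
\begin{enumerate}
\item If $G,g\in L^q(Q_3)$, then $Dv\in L^q(Q_1)$.
\item If $v$ and $g$ vanish outside $Q_1$, $g\in L^q$ and $G\in Y_q$, then
\[
\|Dv\|_{Y_q}\le\Gamma^C\big(\|G\|_{Y_q}+\|g\|_{L^q}+\|v\|_{L^2}\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
In both cases there is $H\in L^q(Q_3)$ satisfying \eqref{H}. In case (1) take $(1+P/\delta)\cM(1_{Q_3}G)$, and in case (2) use Lemma \ref{alg}. We add $\cM(1_{Q_3}g)$ to $H$. Put
\[
\Sigma=ADv-G,\qquad U=(\hat Dv,\Sigma^n),\qquad\mu(Q)=|U_Q|+\inf_QH .
\]
Since
\begin{equation}\label{normal}
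\partial_nv=(A^{nn})^{-1}\Big(\Sigma^n+G^n-\sum_{i<n}A^{ni}\partial_iv\Big),
\end{equation}
we have $|Dv|\le C(|U|+|G|)$.

\medskip\noindent\textbf{Step 1: one scale.}
Apply Lemma \ref{step} with $\Phi=A^Q(x_n)p-G^Q(x_n)$. By Lemma \ref{classical}(2) and Poincar\'e's inequality,
\[
|(A-A^Q)Dv|_{2,Q/2}\le C\phi(r)|Dv|_{q_0,Q/2}\le C\phi(r)\big(|U|_{2,Q}+\inf_QH\big).
\]
Using \eqref{H} and $r\le\psi(r)$ for the other terms, we get for $Q\subset Q_3$
\begin{equation}\label{onestep}
\osc(U,\kappa Q)\le\tfrac18\osc(U,Q)+C_1\psi(r)\big(\osc(U,Q)+\mu(Q)\big).
\end{equation}
Here $C_1\ge1$ does not depend on $\delta$ or $P$. Let $L=16C_1$, and fix $\delta$ so that
\[
L\delta\le\min(c_n,\kappa^{n/2}/2).
\]

\medskip\noindent\textbf{Step 2: all scales.}
Choose $r_0$ with $\phi(r_0)=\delta$. We add to $H$ the constant $2\delta^{-1}(\kappa r_0)^{-n/2}\|U\|_{L^2(Q_3)}$, and $\mu$ now refers to the new $H$. By \eqref{radius} the constant is at most $\Gamma^C\|U\|_{L^2(Q_3)}$. We claim that
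\begin{equation}\label{key}
\osc(U,Q)\le L\psi(r)\mu(Q)
\end{equation}
for all $Q$ with center in $Q_2$.

For $r\ge\kappa r_0$ this holds because of the added constant, since $\psi(r)\ge\delta/2$. Suppose it holds for a cube $Q$ with $r\le r_0$. Then $\psi(r)\le\delta$, and so
\[
|U_Q-U_{\kappa Q}|\le\kappa^{-n/2}\osc(U,Q)\le\mu(Q)/2 .
\]
Thus $\osc(U,Q)\le\mu(Q)\le2\mu(\kappa Q)$. By \eqref{onestep} and $\psi(r)\le2\psi(\kappa r)$,
\[
\osc(U,\kappa Q)\le(L/8+2C_1)\psi(r)\mu(Q)\le L\psi(\kappa r)\mu(\kappa Q).
\]
This proves \eqref{key} by induction.

\medskip\noindent\textbf{Step 3: integrability.}
Let $Q$ be a dyadic subcube of $Q_1$, let $Q'$ be a child of $Q$, and let $x\in Q'$. By \eqref{key},
\[
|U_{Q'}|+H(x)\le(1+2^nL\psi(r))\big(|U_Q|+H(x)\big).
\]
The sum of $\psi(2^{-i})$ over $r_*<2^{-i}\le1$ is at most $C\log\Gamma$. Hence the cubes $Q$ of the first dyadic generation with radius at most $r_*$ satisfy
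\[
|U_Q|\le\Gamma^C\big(|U_{Q_1}|+\inf_QH\big).
\]
On their subcubes $L\psi=L\delta/P\le c_n/q$, so Lemma \ref{GR} applies in each of them. Summing $q$th powers gives
\begin{equation}\label{Lq}
\|U\|_{L^q(Q_1)}\le\Gamma^C\big(\|H\|_{L^q(Q_3)}+\|U\|_{L^2(Q_3)}\big).
\end{equation}
This proves (1).

In case (2), $U$ vanishes outside $Q_1$. So \eqref{key} gives $U^\sharp\le L(\cM U+H)1_{Q_3}$, and \eqref{Lq} also bounds $\|U\|_{X_q}$. By Lemma \ref{classical}(2),
\[
\|U\|_{L^2}\le C(\|v\|_{L^2}+\|G\|_{L^4}+\|g\|_{L^2}).
\]
Finally $\|(A^{nn})^{-1}\|_\cA\le C$, by the identity $a^{-1}-\tilde a^{-1}=a^{-1}(\tilde a-a)\tilde a^{-1}$. Now (2) follows from \eqref{normal}.
\end{proof}

\section{Derivative bounds for the nonlinear system}\label{S5}

We prove Theorem \ref{T1}. Its assumptions are preserved when $u$ is replaced by $\tau^{-1}u(x_0+\tau x)$ with $\tau\le1$. So we may assume that they hold on $Q_4$, and it suffices to prove the estimates on $Q_{1/2}$. Put
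\[
A=D_pF(x,u,Du),\qquad b=D_pf(x,u,Du).
\]
Then $A\in\cE$ and $|b|\le B^2$. We first show that $A\in\cA$, then that the derivatives exist, and finally we estimate them.

\subsection{The mean oscillation of the gradient}

\begin{prop}\label{grad}
Let $a$ be a measurable function on $Q_3$ with $|a|\le1$ and
\begin{equation}\label{lipa}
|a(x)-a(y)|\le|Du(x)-Du(y)|+\omega(|x-y|)+|x-y|
\end{equation}
for $x,y$ outside a null set with $x_n=y_n$. Then $\|a\|_\cA\le C$. In particular $\|Du\|_\cA+\|A\|_\cA\le C$.
\end{prop}

\begin{proof}
Let $\Sigma=F(x,u,Du)$ and $U=(\hat Du,\Sigma^n)$. For a cube $Q$ with center $y\in Q_3$ put $F_0(x_n,p)=F(\hat y,x_n,u(y),p)$. Let $\pi$ be the nearest point projection onto $K_1$, and set
\[
\Phi(x_n,p)=F_0(x_n,\pi p)+
\begin{cases}A_0(x_n)(p-\pi p)&\text{in case (a)},\\ \Lambda^3(p-\pi p)&\text{in case (b)}.\end{cases}
\]
This is a layered flux. In case (a) the reason is that $\pi$ is $1$-Lipschitz. In case (b) let $z_1$ and $z_2$ be the increments of $\pi p$ and $p-\pi p$. Then $z_1\cdot z_2\ge0$, so the increment $w$ of $\Phi$ satisfies $|w|\le2\Lambda^3|z_1+z_2|$ and
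\[
w\cdot(z_1+z_2)\ge\frac{|z_1|^2}\Lambda-\Lambda|z_1||z_2|+\Lambda^3|z_2|^2\ge\frac{|z_1+z_2|^2}{4\Lambda}.
\]

By (i) and (ii), $|\Sigma-\Phi(x_n,Du)|\le C\phi(r)$ in $Q$. Lemma \ref{step} gives
\[
\osc(U,\kappa Q)\le\tfrac18\osc(U,Q)+C\phi(r).
\]
Since $U$ is bounded and $\phi(\kappa r)\ge\phi(r)/2$, induction gives $\osc(U,Q)\le C\phi(r)$. By \eqref{JN}, $\osc_s(U,Q)\le C\phi(r)$ for $Q\subset Q_3$.

The $nn$ block of any average of $D_pF$ over a segment in $K_1$ has a bounded inverse. Hence
\[
|Du(x)-Du(y)|\le C|U(x)-U(y)|+C\phi(r)\qquad\text{for }x,y\in Q,\ x_n=y_n .
\]
Together with \eqref{lipa} this bounds $\|a\|_\cA$. By Cauchy's estimates the result applies to a fixed multiple of $A$.
\end{proof}

This fixes $\delta$ in Proposition \ref{linear}. Let $k\ge1$. If $\omega(0+)\ge\delta/(8nk)$, then $M_\omega(Ck)=\infty$ for $C>8n/\delta$, and there is nothing to prove. We may therefore take $P\ge8nk$ satisfying \eqref{small}.

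\subsection{Existence of the derivatives}

\begin{lemma}\label{exist}
For $1\le|\alpha|\le k$ we have $\partial^\alpha Du\in L^{P/|\alpha|}_{\rm loc}(Q_1)$.
\end{lemma}

\begin{proof}
A difference quotient of a function is a derivative of its average along a segment. So the difference quotients $w_h$ of $u$ in $x'$ solve $\Div(A_hDw_h)=\Div G_h$, with $A_h\in\cE$ and $G_h$ uniformly bounded. Lemma \ref{classical}(2) gives $D_{x'}u\in H^1_{\rm loc}$.

Let $1\le j\le k$. Suppose that the lemma holds for orders below $j$, and that $w=\partial^\alpha u\in H^1_{\rm loc}$ for $|\alpha|=j$. By the chain rule, $w$ solves \eqref{lin}. Here $G$ and $g$ are sums of products of a derivative of $F$ or $f$ in $(x',u,p)$ with factors $\partial^\beta Du$. Each factor has $|\beta|<j$, and the orders add up to at most $j$. Thus $G,g\in L^{P/j}_{\rm loc}$. Proposition \ref{linear}(1), applied after rescaling about any point of $Q_1$, gives the lemma for order $j$.

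If $j<k$, it follows that $D_{x'}G\in L_{\rm loc}^{P/(j+1)}$, $D_{x'}A\in L^P_{\rm loc}$ and $g+bDw\in L^{P/j}_{\rm loc}$. The difference quotients of $w$ in $x'$ therefore solve systems as in the first paragraph, with $G_h$ bounded in $L^4_{\rm loc}$. Hence $D_{x'}w\in H^1_{\rm loc}$, and the induction continues.
\end{proof}

\subsection{Growth of the derivatives}

We localize by a family of diffeomorphisms. This is a version of Angenent's parameter trick \cite{An}, and a real form of the complex deformation in \cite{KN}. It produces derivatives weighted by powers of a cutoff, as in \cite{Ka}. We estimate them by majorants; compare \cite{Bl}.

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\eta,\chi\in C_c^\infty(Q_1)$ with $\eta=1$ on $Q_{1/2}$ and $\chi=1$ on the support of $\eta$. For a unit vector $e\in\R^{n_1}\times\{0\}$ let $T_\theta(x)=x+\theta\eta(x)e$. For $\zeta=(\theta,w,z)$ in a small fixed polydisc in $\C\times\C^N\times\C^{N\times n}$ define
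\begin{align*}
\cF(x,\zeta)&=F\big(T_\theta x,\,u(x)+w,\,(Du(x)+z)(DT_\theta)^{-1}\big)\cof DT_\theta,\\
\cG(x,\zeta)&=f\big(T_\theta x,\,u(x)+w,\,(Du(x)+z)(DT_\theta)^{-1}\big)\det DT_\theta .
\end{align*}
Both are bounded and holomorphic in $\zeta$. A fixed multiple of $\cF(\cdot,\zeta)$ satisfies \eqref{lipa}. By Cauchy's formula and Proposition \ref{grad}, the entries of $\cF_l=D_\zeta^l\cF(\cdot,0)/l!$ are bounded by $C^l$ in $\cA$ for $l\ge1$. Those of $D_\zeta^l\cG(\cdot,0)/l!$ are bounded by $C^l$ in $L^\infty$.

For small real $\theta$, changing variables in \eqref{eq} gives
\[
\Div\cF(x,\zeta(\theta))=\cG(x,\zeta(\theta)),\qquad
\zeta(\theta)=\big(\theta\chi,\ u\circ T_\theta-u,\ D(u\circ T_\theta-u)\big).
\]
The factor $\chi$ is harmless, because $\cF$ and $\cG$ do not depend on $\theta$ outside the support of $\eta$. By Lemma \ref{exist}, $F(x,u,Du)$ and $f(x,u,Du)$ have $k$ locally integrable derivatives in $x'$, given by the chain rule. So the weak form of this identity can be differentiated $k$ times at $\theta=0$. The Taylor coefficients of $\zeta(\theta)$ are
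\[
\zeta_j=(\delta_{j1}\chi,\,v_j,\,Dv_j),\qquad v_j=\frac1{j!}\,\eta^j\,\partial_e^ju .
\]
Since $D_z\cF(\cdot,0)=A$ and $D_z\cG(\cdot,0)=b$, we obtain for $1\le j\le k$
\[
\Div(ADv_j)=\Div G_j+g_j+b\,Dv_j ,
\]
where
\[
-G_j=\cF_1[(\delta_{j1}\chi,v_j,0)]+\sum_{l=2}^j\ \sum_{j_1+\dots+j_l=j}\cF_l[\zeta_{j_1},\dots,\zeta_{j_l}].
\]
All $j_i$ are positive, and $g_j$ is given by the same right side with $\cG$ in place of $\cF$.

Let $d_0=1$ and $d_j=\|\zeta_j\|_{Y_{P/j}}$. We have $v_1=\eta\,\partial_eu$ with $\partial_eu\in\cA$, and
\[
v_j=\frac1j\,\eta\,\partial_ev_{j-1}-\frac{j-1}j(\partial_e\eta)\,v_{j-1}\qquad\text{for }j\ge2 .
\]
As $\eta$ and $\partial_e\eta$ are bounded in $X_P$, Lemma \ref{alg}(1) gives $\|v_j\|_{Y_{P/j}}\le Cd_{j-1}$. The same lemma and Proposition \ref{linear}(2) now show inductively that $d_j$ is finite and
\[
d_j\le\Theta\Big(d_{j-1}+\sum_{l=2}^jC_2^l\sum_{j_1+\dots+j_l=j}d_{j_1}\cdots d_{j_l}\Big),\qquad\Theta=\Gamma^C .
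\]
The constants $C,C_2\ge1$ do not depend on $j$, $k$, $P$ or $\omega$.

Let $t=(32\Theta^2C_2^2)^{-1}$ and $S_j=\sum_{i=1}^jd_it^i$, with $S_0=0$. Then
\[
S_j\le\Theta\Big(t+tS_{j-1}+\sum_{l\ge2}(C_2S_{j-1})^l\Big).
\]
If $S_{j-1}\le4\Theta t$, each of the three terms in the bracket is at most $t$. Hence $S_k\le4\Theta t\le1$, and
\begin{equation}\label{final}
\|Dv_k\|_{L^{P/k}}\le Cd_k\le Ct^{-k}\le\Gamma^{C_3k}.
\end{equation}

Take $P=8nk$. Sobolev's inequality gives $|\partial_e^ku|\le Ck!\,\Gamma^{C_3k}$ on $Q_{1/2}$. By \eqref{radius} we have $1\le r_*\Gamma^{8nk/\delta}$. Together with \eqref{phiint} this yields
\[
\Gamma^{C_3k}\le r_*\Gamma^{(C_3+8n/\delta)k}\le r_*\,e^{Ck(1+\Omega(r_*))}\le e^{Ck}M_\omega(Ck).
\]
By polarization, passing from directional to mixed derivatives costs a factor of at most $k^k/k!\le3^k$. This proves \eqref{main}.

If $\omega$ is Dini, then \eqref{small} holds for all $P$, and $\Gamma\le e^{C(1+\Omega(0))}$. Letting $P\to\infty$ in \eqref{final} gives \eqref{dini}. The holomorphic extension is given by the Taylor series in $x'$.
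\end{proof}

\section{Level sets and the change of coordinates}\label{S6}

\subsection{The transformed system}

We use the transformation of \cite[Section 6]{KN}, where it is also shown to preserve ellipticity. We include a short verification.

Let $n_2=N$, and let $u$ be a $C^1$ solution of \eqref{eq} with $D_{x''}u$ invertible. The map $x\mapsto y=(x',u(x))$ has a local $C^1$ inverse $y\mapsto(y',v(y))$. For $z=(z',z'')\in\R^{N\times n}$ with $z''$ invertible put
\[
J(z)=\begin{pmatrix}I&0\\ z'&z''\end{pmatrix},\qquad p(z)=\begin{pmatrix}0&I\end{pmatrix}J(z)^{-1}.
\]
Then $Du=p(Dv)$ at corresponding points. Changing variables in the weak formulation gives $\Div\tilde F(y,v,Dv)=\tilde f(y,v,Dv)$, where
\begin{equation}\label{hodo}
\tilde F=F\big((y',v),y'',p(z)\big)\cof J(z),\qquad
\tilde f=f\big((y',v),y'',p(z)\big)\det J(z).
\end{equation}

Vary $z$ in a rank one direction $a\otimes\xi$, and let $\tilde\xi=J^{-T}\xi$. The vector $(\cof J)\xi=(\det J)\tilde\xi$ does not change, since it depends only on the restriction of $J$ to $\xi^\perp$. The derivative of $p(z)$ is $-((z'')^{-1}a)\otimes\tilde\xi$. The symbols of $A=D_pF$ and $\tilde A=D_z\tilde F$ are therefore related by
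\[
\tilde A(\xi)=-(\det J)\,A(\tilde\xi)\,(z'')^{-1}.
\]
So one system is elliptic if and only if the other is.

\subsection{Proof of Theorem \ref{T4}}

After permuting coordinates we may assume that $D_{x''}u(x_0)$ is invertible. Let $y_0=(x_0',u(x_0))$. The functions \eqref{hodo} are holomorphic in $(y',v,z)$ and bounded near $(y_0,v(y_0),Dv(y_0))$, and $\tilde F$ has modulus $C\omega$ in $y''$. By Cauchy's estimates $D_z\tilde F$ is continuous.

Let $A_0$ be its value at this point, and let $K_0,K_1$ be small balls about $v(y_0)$ and $Dv(y_0)$. Since $v\in C^1$, the assumptions of Theorem \ref{T1} hold in case (a) after rescaling a small cube about $y_0$. The level set $\{u=c\}$ is the graph of $v(\cdot,c)$, and on it $Du=p(Dv(\cdot,c))$. The first part of the theorem now follows from \eqref{main} and \eqref{dini}. The bounds hold for every level, because $v$ and $Dv$ are continuous.

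For the converse let $n=3$ and $N=2$. The general case follows by adding variables on which nothing depends and components which are coordinate functions. Let $w$ be the solution constructed for Theorem \ref{T3}, with $\eps$ small, and put $v(y)=y''+w(y)$. Then $y\mapsto(y_1,v(y))$ is a $C^1$ diffeomorphism of $\R^3$. Write its inverse as $x\mapsto(x_1,u(x))$.

The map $v$ solves an elliptic system which is analytic in $(y_1,v,Dv)$ and whose flux has modulus $C\eps\omega$ in $y''$. Apply \eqref{hodo} with the roles of $u$ and $v$ exchanged. For small $\eps$, this shows that $u$ solves a system satisfying (i) and (ii) of Theorem \ref{T4} at every point. Its level sets are the graphs of $t\mapsto c+w(t,c)$, $c\in\R^2$. The graph of a $C^1$ function is an analytic curve near a point only if the function is analytic there. By Theorem \ref{T3} this happens nowhere. \qed

\end{document}
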